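# Efficiency of repeated BEC extraction in replenished dimple traps

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically how efficiently a replenished dimple trap converts thermal atoms into extracted Bose–Einstein condensate (BEC). The kinetic model includes level-resolved growth, evaporation, and three-body losses. Recent simulations of this model found efficiencies of about 30% for pulsed and 32% for continuous extraction. We show that no protocol can exceed 62.3% in the trap used there. We then give a deeper and tighter trap, fed by the same ⁸⁷Rb source, in which triggered partial extraction sustains an efficiency above 67% and continuous extraction sustains one above 71%. These bounds hold for every trajectory that starts in an explicit invariant region. A stationary state with efficiency above 47% exists even if evaporation by collisions between reservoir atoms is omitted.

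## I. Introduction

Atom interferometers and atom lasers would benefit from sources that deliver condensates repeatedly or continuously [1,2]. A dimple trap suits this purpose because it produces degeneracy in a small part of a thermal cloud [3,4]. Dutta and Mueller formulated a kinetic model of this process [5].

Steady operation by simultaneous loading and evaporation was analyzed by Williams *et al.* [6]. Roos *et al.* treated a continuously loaded trap through number and energy balance [7]. Dennis, Davis, and Hope simulated a pumped atom laser [8]. They found that without recombination the output approaches the input as the evaporation threshold is raised, whereas recombination selects a finite optimal threshold. We use both the balance method and this observation.

Kovalchuk *et al.* added extraction and replenishment to the dimple model [9]. Their best efficiencies were about 30% for partial BEC extraction and 32% for direct-current (DC) operation, and they suggested that both approach a similar upper limit under their conditions. These are the highest values we know for this model. They come from numerical scans in one trap, which leaves two questions open: what can an arbitrary protocol achieve there, and can another trap do substantially better with the same source?

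Here we bound the efficiency of all protocols and construct an operating regime that more than doubles the reported efficiency. All numbers derived below are evaluations of explicit formulas, with bounds rounded in the safe direction. No simulation is used.

Section II gives the model and the basic estimates, Sec. III derives the efficiency bounds, and Sec. IV concludes.

## II. Model

### A. Level-resolved kinetic description

Energies and temperatures are in units of $k_B\times150$ nK, and rates are in s⁻¹. The reservoir is a harmonically trapped Boltzmann gas with fugacity $z$ and temperature $T>0$, truncated at the depth $\varepsilon_t$. With $h=\varepsilon_t/T$, $Z=(T/\hbar\omega)^3$, and $P_n=\gamma(n,h)/(n-1)!$, its atom number and energy are

$$N_r=zZP_3,\qquad E_r=3TzZP_4. \tag{1}$$

The dimple is a box of side $l_d$ and depth $\varepsilon_d$. Its plane-wave levels have energies $E_i=2\pi^2\hbar^2|\mathbf n_i|^2/ml_d^2<\varepsilon_d$, with $\mathbf n_i\in\mathbb Z^3$, and populations $N_i$. Level 0 is the condensate, and $X=\sum_{i\ne0}N_i$. We keep the levels discrete, as in Eqs. (15)–(29) of Ref. [5], from which the continuum form of Ref. [9] is obtained.

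Define $x=\varepsilon_d/T$, $u_i=E_i/T$, and reduced momenta $\mathbf p_i$ with $p_i^2=u_i$. Let $W=4ma^2T^2/\pi\hbar^3$, and let $v$ be $l_d^3$ divided by the cube of the thermal wavelength. The populations obey

$$\dot N_i=G_i+\sum_{j\neq i}\big[K_{ji}N_j(1+N_i)-K_{ij}N_i(1+N_j)\big]-(\lambda_i+\Gamma_i)N_i, \tag{2}$$

where $G_i=A_i(1+N_i)-B_iN_i$ describes exchange with the reservoir, $\lambda_i$ recombination, and $\Gamma_i$ extraction.

Integrating Eqs. (15) and (16) of Ref. [5] over the relative momentum gives

$$A_i=\frac{Wz^2}{2\pi}\int d^3k\,e^{-s}f\theta,\qquad B_i=\frac{Wz}{2\pi}\int_{k^2<h}d^3k\,e^{-k^2}f, \tag{3}$$

$$s=k^2+u_i-x,\quad f=\big(|\mathbf k-\mathbf p_i|^2-2x\big)_+^{1/2},\quad \theta=\min\Big\{1,\frac{(2h-s)_+}{f|\mathbf k+\mathbf p_i|}\Big\}.$$

Here $\mathbf k$ is the momentum of the recoiling atom. The incoming atoms have reduced energies $(s\pm f|\mathbf k+\mathbf p_i|\cos\alpha)/2$, with $\cos\alpha$ uniformly distributed, and $\theta$ is the probability that both are trapped. The part of $A_i$ with $k^2<h$ equals $ze^{x-u_i}B_i$. The remainder $A_i'$ describes *one-way* collisions, in which the recoiling atom evaporates.

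Equation (23) of Ref. [5] gives the redistribution rate from $i$ to $j$,

$$K_{ij}=\frac cq\big[e^{-(\mathbf p_j\cdot\hat{\mathbf q})^2}-e^{-h}\big],\qquad c=\frac{\sqrt\pi\,Wz}{2v},\qquad \mathbf q=\mathbf p_i-\mathbf p_j. \tag{4}$$

For $\Delta=u_i-u_j>0$, its one-way part is $K'_{ij}=(c/q)(e^\Delta-1)e^{-h}$, and $K_{ji}=e^{-\Delta}(K_{ij}-K'_{ij})$. The triangle inequality gives $\Delta/q\le\sqrt{u_i}+\sqrt{u_j}$.

As in Ref. [5], every atom scattered above $\varepsilon_t$ is ejected. For collisions between two reservoir atoms, the resulting flux is [10]

$$R_L=2Wz^2Ze^{-h}I_3,\qquad I_n=\int_0^h(h-w)\frac{w^ne^{-w}}{n!}\,dw, \tag{5}$$

and the mean ejected energy is $\varepsilon_t+TI_4/I_3$. Note that $I_n\ge h-n-1$ and $I_3-I_4=P_5$. Reference [9] does not print its evaporation rates, so Sec. III D treats an arbitrary multiple of $R_L$.

Recombination follows the local law of Refs. [5,9]. Let $Y\le X+zv$ count all noncondensed atoms in the dimple volume, including reservoir atoms. The losses in that volume and in the bulk satisfy

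$$\Lambda_{\rm loc}=\frac{L}{l_d^6}\big(N_0^3+9N_0^2Y+18N_0Y^2+6Y^3\big),\qquad \Lambda_{\rm bulk}\le\frac{6L}{3^{3/2}}\frac{v^2}{l_d^6}z^3Z. \tag{6}$$

The loss rate of any atom in the dimple volume is at most $\lambda=Ll_d^{-6}(3N_0^2+12N_0Y+6Y^2)$. Reservoir atoms are therefore lost at a rate $\Lambda_r\le\Lambda_{\rm bulk}+\lambda zv$. Their mean energy is at most $2T$, of which at most $3T/2$ is kinetic and $T/2$ potential.

**Table I.** Parameters. We use $a=5.3$ nm and $L=1.8\times10^{-29}$ cm⁶ s⁻¹ [11].

| Parameter | Ref. [9] | This work |
|---|---|---|
| Energy per injected atom $\varepsilon_{\rm in}/k_B$ | 378 nK | 378 nK |
| Input rate $\Phi$ | $(0.5\text{–}2.5)\times10^4$ s⁻¹ | $10^4$ s⁻¹ |
| Dimple depth $\varepsilon_d/k_B$ | 150 nK | 150 nK |
| Dimple size $l_d$ | 5 μm | 1.7 μm |
| Reservoir depth $\varepsilon_t/k_B$ | 750 nK | 2850 nK |
| Trap frequency $\hbar\omega/k_B$ | 2.06 nK | 11 nK |

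For the last column, $\varepsilon_d=1$, $\varepsilon_t=19$, and

$$W=18.875\,T^2,\quad v=43.46\,T^{3/2},\quad Z=2535.7\,T^3,\quad L/l_d^6=7.457\times10^{-7}.$$

The dimple has 26 excited levels, in shells of 6, 12, and 8 at energies $E_1=0.25415$, $2E_1$, and $3E_1$. We write $u_1,u_2,u_3$ for the reduced shell energies.

### B. Extraction and reservoir replenishment

We use the source of Ref. [9], a 150 nK cloud truncated at 750 nK. It supplies $\varepsilon_{\rm in}=\gamma(4,5)/\gamma(3,5)=2.5189$ per atom. The output flux is $J=\Gamma_0N_0$, and the replenishment efficiency is $\eta=\bar J/\bar\Phi$, where bars denote long-time averages.

It is convenient to measure energy from the bottom of the dimple, because condensate atoms then carry none. The total energy is

$$U=E_r+\varepsilon_dN_r+\sum_iE_iN_i,$$

and each injected atom adds $\mathcal E=\varepsilon_{\rm in}+\varepsilon_d=3.5189$. If only the condensate is extracted,

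$$\dot N_r=\Phi-G-R-\Lambda_r,\qquad \dot U=\mathcal E\Phi-Q-Q_3. \tag{7}$$

Here $G=\sum_iG_i$, and $R=R_L+R_d$ is the evaporation flux, with $R_d$ due to one-way dimple collisions. The powers $Q=Q_L+Q_d$ and $Q_3$ are those removed by evaporation and recombination.

### C. Growth dynamics in the dimple

The following estimates apply to the 27-level dimple for $x\le1/2$, $h\ge4$, and $ze^x>1$.

Let $b(u_i)$ be $B_i/Wz$ without the cutoff on $k$. Shifting $\mathbf k$ by $\mathbf p_i$ and expanding the angular integral gives

$$b(u)=e^{-u}\sum_{n\ge0}\frac{(4u)^n\mu_n}{(2n+1)!},\qquad \mu_n=\int_{2x}^\infty w^{n+1/2}\sqrt{w-2x}\;e^{-w}dw.$$

Here $\mu_0=\kappa e^{-x}$, where $\kappa=xK_1(x)$ is the Bessel factor of condensate growth theory [12].

Integrate the derivative of $w$ times the integrand of $\mu_n$, and then that of $w-2x$ times the integrand. This gives

$$n+\tfrac32\le\mu_{n+1}/\mu_n\le n+2+2x\le2(n+\tfrac32).$$

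The ratio of successive terms of the series thus lies between $u/(n+1)$ and $2u/(n+1)$, so

$$\kappa e^{-x}\le b(u)\le\kappa e^{u-x}. \tag{8}$$

For $k^2>h$, the angular mean of $f$ is at most $(k^2+u_i-2x)^{1/2}\le k$. The cutoff therefore removes at most $\tau=(1+h)e^{-h}$ from $b$, and $A_i'\le Wz^2e^x\tau$. Define

$$g=W\kappa z(z-e^{-x}),\qquad g_+=g+Wz\tau,\qquad g_-=g-Wz\tau(ze^x-1).$$

Let $n_i=1/(e^{u_i}-1)$ be the saturated occupations, and let $X_T=\sum_{i\ne0}n_i$. Suppose that $N_i\ge n_i$ for all $i\ne0$, which is equivalent to $N_i\ge e^{-u_i}(1+N_i)$. Equation (8) then yields

$$g_-n_i+B_i(ze^{x-u_i}-1)(N_i-n_i)\le G_i\le g_+(1+N_i),$$
$$g_-N_0\le G_0\le g_+(1+N_0)+B_0. \tag{9}$$

The upper bounds hold with $g$ in place of $g_+$ if one-way collisions are left out.

Two-way redistribution carries atoms from larger to smaller values of $e^{u_i}N_i/(1+N_i)$. A level with $N_i=n_i$ therefore loses no atoms to other excited levels through two-way collisions, and it loses at most $K_{i0}n_i$ to the condensate. For such a level,

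$$\frac{\dot N_i}{n_i}\ge g_--\lambda-K_{i0}-\sum_jK'_{ij}(1+N_j). \tag{10}$$

The net flux from level $i$ into the condensate is at least $K_{i0}N_0(1-e^{-u_i})(N_i-n_i)$. Its coefficient is smallest for the lowest shell, because $(1-e^{-u})/\sqrt u$ increases for $u\le1$. Summing Eq. (2) over the excited levels gives

$$\dot X\le g_+(X+26)-d\,(X-X_T),\qquad d=cN_0(1-e^{-h})\frac{1-e^{-u_1}}{\sqrt{u_1}}. \tag{11}$$

A residual condensate thus does more than seed its own growth. It also drains the excited levels, which would otherwise enhance recombination. The drain rate scales approximately as $N_0/l_d^4$, which motivates a small dimple.

## III. Repeated BEC extraction

### A. Efficiency limits for arbitrary protocols

Consider any trap with $\varepsilon_t\ge5\varepsilon_d$, any time-dependent input and extraction rates, and any trajectory on which the atom number stays bounded. We show that

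$$1-\frac{\mathcal E}{\varepsilon_t+\varepsilon_d}-\frac{\bar\Lambda}{\bar\Phi}\;\le\;\eta\;\le\;1-\frac{3\mathcal E}{4\varepsilon_t+8\varepsilon_d}, \tag{12}$$

where $\Lambda=\Lambda_{\rm loc}+\Lambda_{\rm bulk}$. The lower bound assumes that only the condensate is extracted. Neither bound depends on the magnitude of $R_L$ or on whether the dimple spectrum is discrete.

Each evaporated atom removes at least $\varepsilon_t+\varepsilon_d$. Averaging Eq. (7) gives $\bar R\le\mathcal E\bar\Phi/(\varepsilon_t+\varepsilon_d)$. The lower bound follows from $\bar J=\bar\Phi-\bar R-\bar\Lambda$.

For the upper bound, it suffices to show that every exit channel other than $J$ removes at most $(4\varepsilon_t+8\varepsilon_d)/3$ per atom on average. Energy balance then gives $\mathcal E\bar\Phi\le(\bar\Phi-\bar J)(4\varepsilon_t+8\varepsilon_d)/3$.

Recombination, extraction of noncondensed atoms, and one-way redistribution remove at most $\varepsilon_t+2\varepsilon_d$. In Eq. (5), $4I_4/I_3$ is the mean of $w$ under the weight $(h-w)w^3e^{-w}$, which is at most $2h/3$. That channel therefore removes at most $7\varepsilon_t/6+\varepsilon_d$.

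It remains to treat one-way growth. Put $w=k^2$. Since $f^2|\mathbf k+\mathbf p_i|^2=s^2-(x+2\mathbf k\cdot\mathbf p_i)^2$, the second entry in $\theta$ applies for all directions whenever

$$4(w-h)(h-u_i)-4hx-x^2-4x\sqrt{wu_i}\ge0.$$

The left side decreases with $u_i$ and increases with $w$. At $u_i=x$ and $w=h+2x$, it equals $x[4h-9x-4\sqrt{x(h+2x)}]$, which is positive for $h\ge5x$.

The angular mean of $k/|\mathbf k+\mathbf p_i|$ is one for $k>p_i$. For $w\ge h+2x$, the ejected spectrum is therefore proportional to $e^{-w}(2h+x-u_i-w)_+$. Dropping the exponential can only raise its mean, which is then at most $h+2x+(h-x)/3$. The rest of the spectrum lies below this value. Multiplying by $T$ and adding $\varepsilon_d$ completes the proof.

For the trap of Ref. [9], Eq. (12) reads

$$0.413-\bar\Lambda/\bar\Phi\le\eta\le0.623.$$

Thus at least 9% of the input recombines at the reported DC optimum, and no protocol in that trap can exceed 62.3%.

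### B. Triggered extraction with continuous replenishment

We now take the last column of Table I, with constant input. Only the condensate is extracted, by any schedule that keeps

$$450\le N_0\le550. \tag{13}$$

One example is a pulse that removes 100 atoms whenever $N_0$ reaches 550.

To specify the initial states, let $\tilde z$ and $\tilde T$ be the parameters that Eq. (1) assigns to the atom number $N_r$ and the energy $U-\varepsilon_dN_r$. Unlike $z$ and $T$, they are unaffected by two-way redistribution. In these variables $U=\tilde z\,\mathcal U(\tilde T)$, where $\mathcal U(T)=Z(3TP_4+\varepsilon_dP_3)$.

Set $z_-=0.785$, $z_+=0.9$, and $T_*=2.08$. The region $\mathcal K$ is defined by

$$z_-\le\tilde z\le z_+,\qquad z_-\le U/\mathcal U(T_*)\le z_+,\qquad N_i\ge n_i\ (i\ne0),\qquad X\le160. \tag{14}$$

It contains, for example, the state with $z=0.85$, $T=T_*$, and $N_i=n_i$.

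**Main result.** *Every trajectory that starts in $\mathcal K$ stays in $\mathcal K$, and the condition (13) can be maintained indefinitely. The efficiency satisfies*

$$\eta>0.675,\qquad\text{and}\qquad \eta>0.71\ \text{ if } N_0 \text{ is held at } 450. \tag{15}$$

We first bound all rates on $\mathcal K$, then show that the flow points inward on each boundary, and finally average the balance equations.

**Reservoir parameters.** For $2\le T\le2.16$ we have $8.79\le h\le9.5$. On this interval $P_4/P_3$ lies in $[0.9827,0.9893]$ and $P_5/P_4$ lies in $[0.9613,0.9743]$. The energy variance per atom is therefore at least $2.5T^2$. In addition,

$$3.7\le\frac{d\ln\mathcal U}{d\ln T}\le4,\qquad 8.79\le\vartheta\equiv\frac{4TP_5}{P_4}+\varepsilon_d\le9.31. \tag{16}$$

Equations (14) and (16) give $2.004\le\tilde T\le2.159$. They also give $N_r\ge z_-(ZP_3)_{T_*}>1.78\times10^4$.

Since $\sum_iE_iN_i\le122$, the variance bound yields $0\le\ln(\tilde T/T)\le1.38\times10^{-3}$. At fixed $N_r$ we have $-3\le d\ln z/d\ln T\le0$, so $\tilde z\le z\le1.0042\,\tilde z$. Hence, on $\mathcal K$,

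$$2\le T\le2.16,\qquad0.785\le z\le0.904,\qquad zT^\sigma\le0.904\,T_*^\sigma\quad(0\le\sigma\le3.7). \tag{17}$$

Write $Q_L=z^2\Pi(T)$, with $\Pi=2WZe^{-h}(20I_3+TI_4)$. At $T_*$ we have $I_3=5.161$, $I_4=4.211$, and $\Pi=4.501\times10^4$. Using $0\le dI_n/dh\le1$, we find

$$11.4\le5+h-\frac h{h-5}\le\frac{d\ln\Pi}{d\ln T}\le5+h\le14.5.$$

It follows that $\Pi/\mathcal U^2$ increases with $T$, and that

$$0.98\le\frac{Q_L}{\tilde z^2\Pi(\tilde T)}\le1.0085. \tag{18}$$

**Rates.** The gain $g(z,T)$ increases with both arguments in the window (17). For the temperature, this follows from $\partial\ln g/\partial\ln T\ge2-xe^{-x}/(z-e^{-x})>0$. The Bessel factor is $\kappa=0.8282$ at $T=2$ and $0.8453$ at $T=2.16$. Table II collects the resulting bounds.

**Table II.** Bounds on $\mathcal K$ under condition (13).

| Quantity | Bound |
|---|---|
| Gain from below | $g(0.785,2)>8.75$, $\;g(0.9,2)>16.51$ |
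| Gain from above | $g(0.789,2.16)<9.38$, $\;g(0.904,2.16)<18.48$ |
| Truncation | $g-g_-\le0.06$, $\;g_+-g\le0.12$, $\;g_+/z\le20.6$ |
| Growth collisions | $B_0\le43$, $\;A_i'\le0.17$ |
| Redistribution | $K_{i0}\le1.5$, $\;K_{ij}\Delta\le2c\sqrt x\le0.70$, $\;K'_{ij}\le1.7\times10^{-4}$ |
| Drain | $d\ge0.182\,zN_0$ |
| Populations | $102.9\le X_T\le112.2$, $\;\sum_i(1+N_i)\le737$, $\;zv\le118$, $\;Y\le278$ |
| Recombination | $\lambda\le2.4$, $\;\Lambda_{\rm loc}\le1356$, $\;\Lambda_{\rm bulk}\le247$, $\;\Lambda_r\le530$ |
| Recombination power | $Q_3\le(2T+1)\Lambda_r+300\le3120$ |
| Dimple evaporation | $R_d\le737\,(0.17+160\times1.7\times10^{-4})<150$, $\;Q_d\le3360$ |

For the last entry, the one-way growth spectrum is bounded by $Wz^2e^xwe^{-w}$ on $w>h$. The mean energy of this majorant, measured from the dimple bottom, is below 22.4. One-way redistribution removes at most 21 per atom.

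**Dimple boundaries.** Because $n_i$ depends on $T$, we first bound the heating rate. With $\langle\varepsilon\rangle=E_r/N_r$,

$$N_r\,{\rm Var}(\varepsilon)\,\dot T/T^2=\dot E_r-\langle\varepsilon\rangle\dot N_r.$$

Input and evaporation contribute negatively to the right side. Growth, redistribution, and recombination contribute at most

$$7.5\,(18.6\times737+43)+2.16\times0.70\times160\times737+6.5\times530<2.86\times10^5.$$

Thus $\dot T/T<3.22$. Since $u_i/(1-e^{-u_i})<1.21$, we obtain $\dot n_i<3.9\,n_i$. At $N_i=n_i$, Eq. (10) now gives

$$(\dot N_i-\dot n_i)/n_i>8.69-2.4-1.5-0.13-3.9>0.$$

At $X=160$, Eq. (11) gives

$$\dot X/z\le20.6\times186-81.9\times47.8<0.$$

Without extraction, $\dot N_0\ge(g_--\lambda)N_0>6N_0$. The condensate therefore always regrows, and extraction alone can enforce condition (13).

**Energy boundaries.** The input power is $\mathcal E\Phi=35189$. We use the identity $\tilde z^2\Pi(\tilde T)=U^2\,\Pi(\tilde T)/\mathcal U(\tilde T)^2$ together with Eq. (18).

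On the upper boundary of $U$ we have $\tilde T\ge T_*$, so

$$Q\ge0.98\,z_+^2\Pi(T_*)>35700,$$

and $\dot U<0$. On the lower boundary we have $\tilde T\le T_*$, so

$$Q+Q_3\le1.0085\,z_-^2\Pi(T_*)+3360+3120<34500,$$

and $\dot U>0$.

**Fugacity boundaries.** Differentiating Eq. (1) shows that $d\tilde z/dt$ has the sign of

$$S=\dot N_r-\frac{\dot U}\vartheta=\Phi-G-R-\Lambda_r+\frac{Q+Q_3-\mathcal E\Phi}{\vartheta},$$

where $\vartheta$ is evaluated at $\tilde T$.

At $\tilde z=z_+$ we have $T\le T_*$, and hence $ze^{x-u_3}>1$. Equation (9) gives $G\ge16.45\,(450+102.9)>9090$. Moreover, $Q_L\le36790$, $R\ge Q_L/22.2$, and $Q_3\le\vartheta\Lambda_r+300$. The resulting bound on $S$ increases with $Q_L$, so

$$S\le10^4-9090-\frac{36790}{22.2}+\frac{36790+3360+300-35189}{8.79}<-140.$$

At $\tilde z=z_-$ we have $z<0.789$ and $\tilde T\ge T_*$. Then $G\le9.5\times737+43<7050$ and $Q\ge0.98\,z_-^2\Pi(T_*)>27180$. Using $R\le Q/20$, we obtain a bound that increases with $Q$, so

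$$S\ge10^4-7050-\frac{27180}{20}-530-\frac{35189-27180}{8.79}>140.$$

All boundary inequalities are strict, so no trajectory leaves $\mathcal K$.

**Efficiency.** Atoms in the flux $R_L$ leave with a mean excess energy $TI_4/I_3\ge2(1-1/4.79)>1.58$. Hence $Q\ge21.58\,R-1.58\,R_d$. Averaging Eq. (7) gives

$$\bar R\le\frac{35189+1.58\times150}{21.58}<1642.$$

Number balance now yields

$$\eta\ge1-\frac{1642+1356+247}{10^4}>0.675.$$

For $N_0=450$, Eq. (6) gives $\Lambda_{\rm loc}<1010$, and the same calculation yields $\eta>0.71$. This proves Eq. (15).

The reservoir runs at 300–324 nK, about twice the temperature of the source. This sustains evaporation over a high barrier, so each evaporated atom removes the energy of about six injected atoms. The small dimple keeps the accompanying recombination under control.

### C. Fixed-period and direct-current (DC) operation

The same efficiencies occur for exact solutions without feedback.

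Use $\tilde z$, $U$, and the excesses $N_i-n_i$ as coordinates on $\mathcal K$. At fixed $\tilde z$ and $U$, increasing an excess by one lowers $T$ by less than $1.2\times10^{-5}\,T$, which changes $X_T$ by less than 0.002. Thus $X$ increases along every ray in the excesses. Each such section of $\mathcal K$ is a simplex up to radial rescaling, and $\mathcal K$ is homeomorphic to a closed ball.

For instantaneous pulses that reset $N_0$ from 550 to 450, the map from one pulse to the next is continuous because $\dot N_0>0$. By Brouwer's theorem it has a fixed point. This is a periodic solution of a fixed-period partial-extraction protocol with $\eta>0.675$. Its period is $100/\eta\Phi$, between 11 and 15 ms.

With $N_0$ held at 450, the flow on $\mathcal K$ likewise has a stationary point. It solves the DC equations with a constant $\Gamma_0=\eta\Phi/450$, between 15 and 20 s⁻¹, and has $\eta>0.71$.

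We have not proved that these two solutions remain stable once the feedback on $N_0$ is removed.

### D. Dependence on the reservoir evaporation rate

The main result uses Eq. (5). An improvement over 32% survives if $R_L$ is multiplied by any constant $\chi\ge0$, including zero. Keep the same dimple and energy per injected atom, and take $\hbar\omega=k_B\times15$ nK. We show that, for suitable $\varepsilon_t\ge12$, $\Phi$, and $\Gamma_0$, there is a stationary state with

$$T=3,\qquad z=0.85,\qquad N_0=750,\qquad\eta>0.47.$$

Freeze $T$, $z$, and $N_0$ at these values, so that $\kappa=0.9028$, $g=17.40$, and $X_T=160.5$. Consider the convex set $N_i\ge n_i$, $X\le230$. For every $h\ge4$, on this set,

$$g_->14.93,\quad g_+<30.7,\quad d>116.4,\quad K_{i0}<1.95,\quad\lambda<4.9,$$
$$\Lambda_{\rm loc}<4040,\qquad\Lambda_{\rm bulk}<730,\qquad\Lambda_r<1690.$$

Using $e^\Delta-1\le1.14\Delta$, the last sum in Eq. (10) is at most

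$$1.14\,ce^{-4}\big[751\sqrt{u_3}+248(\sqrt{u_3}+\sqrt{u_2})\big]<7.2.$$

The right side of Eq. (10) is therefore positive, and that of Eq. (11) is negative at $X=230$. The set is invariant. Equations (8) and (9) also give

$$G>14.93\times910-9.7\times70>12900.$$

Choose $\Phi=G+R+\Lambda_r$, so that $\dot N_r=0$, and let $D=\mathcal E\Phi-Q-Q_3$. As $\varepsilon_t\to\infty$, evaporation vanishes and $D>0$, because $\mathcal EG$ exceeds $Q_3\le(2T+1)\Lambda_r+\lambda X$.

At $\varepsilon_t=12$, every evaporation event contributes negatively to $D$. The cutoff removes at least $(1-2x/h)^{1/2}\tau$ from $b(0)$, so $B_0(ze^x-1)<15.16$. Two-way growth and recombination then contribute at most

$$\mathcal E\,(15.16\times751+94+17.41\times256)+1690\,\varepsilon_{\rm in}<6.04\times10^4.$$

One-way growth into the condensate alone subtracts at least

$$Wz^2N_0\int_{11/3}^8(3s+2-2\mathcal E)\min\Big\{\sqrt{s^2-\tfrac19},\,8-s\Big\}e^{-s}\,ds>6.2\times10^4.$$

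Here the integral exceeds 0.675, because the minimum is at least $0.995\min\{s,8-s\}$. Thus $D<0$ at $\varepsilon_t=12$.

Supplement the equations for the excited levels with the auxiliary equation $\dot\varepsilon_t=-D$. For large enough $\varepsilon_{\max}$, the product of the convex set with $[12,\varepsilon_{\max}]$ is invariant, so it contains a stationary point. Choosing $\Gamma_0$ to balance the condensate gives a stationary solution of the full model. Its efficiency is

$$\eta=\Big(1-\frac R\Phi\Big)\frac J{J+\Lambda}\ge\Big(1-\frac{\mathcal E}{13}\Big)\frac{12900-4040}{12900+730}>0.47.$$

The input rate is determined by the solution and lies between $1.2\times10^4$ and $4.5\times10^4$ s⁻¹. Only existence is claimed for this state.

## IV. Conclusions

Energy balance limits every extraction protocol in the trap of Ref. [9] to 62.3%. With the same source and dimple depth, a deeper reservoir and a smaller dimple sustain more than 67% under triggered partial extraction and more than 71% under continuous extraction. Both values are more than twice the best reported efficiency. The gain requires the change of trap, since no change of timing alone could produce it.

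We do not claim that the new parameters are optimal. Equation (12) allows up to 87.5% in the new trap. The start-up from an empty dimple is not analyzed, and the pulses are much smaller and more frequent than those of Ref. [9].

These results are statements about the kinetic model and share its approximations. The reservoir obeys Boltzmann statistics at fugacities of 0.79–0.90, compared with the initial value 0.89 implied by the parameters of Ref. [9]. Mean-field shifts are omitted; they are about 40 nK at the condensate density of Sec. III B, which is close to the peak density in that work. The box description of the dimple is also cruder for 27 levels than for several hundred. A quantitative experimental prediction would require these corrections.
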